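\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Free distributions of every rank: parallel tractors and normal Fefferman constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Armstrong showed that free $3$-distributions with holonomy in $SO(4,2)$ or $SO(3,3)$ are Fefferman spaces of CR or Lagrangian contact $5$-manifolds. We extend this to free $n$-distributions for all $n\geq 3$, and to any non-degenerate space of at most $n-1$ parallel tractors. We determine exactly when the corresponding Fefferman construction is normal, and characterise the distributions it produces. For $n\geq4$ the characterisation needs a curvature condition besides the holonomy reduction. With one parallel tractor the base is an integrable CR or para-CR manifold of codimension $\binom{n-1}{2}$. With $n-1$ parallel tractors it is an arbitrary conformal $n$-manifold, and the curvature condition involves only the harmonic torsion. As a consequence, integrable CR and Lagrangian contact structures of every dimension and signature have normal Fefferman constructions to free distributions.
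\end{abstract}

\tableofcontents

\section{Introduction}

A rank $n$ distribution $H$ on a manifold $M$ is \emph{free} if the Lie bracket induces an isomorphism $\wedge^2H\to TM/H$. For $n\geq3$ it determines a normal Cartan connection with group $SO(n+1,n)$, and hence a metric connection on a vector bundle of rank $2n+1$, the standard tractor bundle. The holonomy of $H$ means the holonomy of this connection.

Armstrong \cite{Arm1,Arm2} identified the geometry behind a non-null parallel tractor when $n=3$. If the holonomy lies in $SO(4,2)$, then $M$ is locally the Fefferman space of an integrable CR $5$-manifold. If it lies in $SO(3,3)$, the same is true on a dense open set with a Lagrangian contact manifold as base. Conversely, these two Fefferman constructions preserve normality. His proof passes through Bryant's conformal structure \cite{Bry} (see also \cite{HS}), which comes from triality and exists only for $n=3$.

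Less has been done in higher rank. There is an almost spinorial structure on $M$ itself, whose normality was analysed by Doubrov and Slov\'ak \cite{DS}, and Armstrong gave examples with abelian holonomy. He also considered the inclusion of type $D_n\subset B_n$ that generalises his CR construction. He set it aside because the regular normal geometries on the base are all flat when $n\geq5$.

This paper extends his CR and Lagrangian contact theorems to every rank. Split $\R^{n+1,n}$ orthogonally as $W\oplus U$, with $\dim U=n-k$ and $1\leq k\leq n-1$. There is a Fefferman construction whose base is modelled on the isotropic $k$-planes of $W$. The main result, Theorem \ref{main}, gives necessary and sufficient conditions for it to be normal. These do not require the base to be regular, and they have non-flat solutions for every $n$, $k$ and signature.

The same theorem contains the converse. A parallel tractor $u$ projects to a section $R_u$ of $H$. The normal Fefferman spaces are, locally on a dense open set, the distributions with a space $U$ of parallel tractors whose fields $R_u$ insert trivially into the curvature. For $n=3$ this last condition is automatic, and the case $(n,k)=(3,2)$ is Armstrong's. For each $n\geq4$ and each $k$ it cannot be omitted. Conditions of this kind go back to Sparling's characterisation of Fefferman metrics \cite{Gra,CG2}; for related characterisations in other geometries see \cite{HSSTZ,Guo}.

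The answer is most complete for $k=1$ (Theorem \ref{conformal}). On the orthonormal frame bundle of \emph{any} conformal $n$-manifold, Fermi--Walker transport defines a free $n$-distribution. Its normal tractor connection is the conformal one plus a trivial summand. These distributions are recognised by their $n-1$ parallel tractors and one algebraic condition on the harmonic torsion. The passage from that condition to the full curvature, Theorem \ref{torsion}, is the main technical step. For Riemannian $3$-manifolds the frame bundle is already known as the Fefferman space of LeBrun's twistor CR manifold \cite{LeB,Mar}.

At the other end, $k=n-1$, the holonomy lies in $SO(n+1,n-1)$ or $SO(n,n)$, and the base is an integrable CR or para-CR manifold of codimension $\binom{n-1}{2}$ (Theorem \ref{CR}). We also obtain normal constructions over CR and Lagrangian contact manifolds of all dimensions, and show that each algebra $\mf{so}(W)$ occurs as a holonomy algebra.

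Throughout, $n\geq3$ and everything is smooth. Manifolds are taken to be connected whenever holonomy is discussed.

\section{Free distributions as parabolic geometries}

General facts on parabolic geometries are taken from \cite{CS}.

\subsection{Homogeneous model}

Let $V=\R^{n+1,n}$ and $G=SO(V)$, and let $P$ be the stabiliser of an isotropic $n$-plane $F$. Choose a decomposition
\[
V=F^*\oplus\R e\oplus F,
\]
where $F^*$ is isotropic and $e$ is orthogonal to $F\oplus F^*$, with $\ip ee=1$. Give the summands the degrees $-1,0,1$. We identify $\g$ with $\wedge^2V$ by
\[
(s\wedge t)v=\ip tv s-\ip sv t,\qquad\text{so that}\qquad [A,s\wedge t]=As\wedge t+s\wedge At.
\]
This grades $\g$ as $\g_{-2}\oplus\dots\oplus\g_2$, and $\p=F\wedge V$. We use the invariant form $\ip{A}{s\wedge t}=\ip{s}{At}$.

The space $S=V/F\cong F^*\oplus\R e$ is dual to $F^\perp=\R e\oplus F$, and
\[
\g_-\cong\g/\p=\wedge^2S,\qquad \g_{-1}=F^*\wedge e,\qquad (\g/\p)^*=\p^\perp=\wedge^2F^\perp .
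\]
Let $s_0=e$, let $s_1,\dots,s_n$ be a basis of $F^*$, and let $f^0=e,f^1,\dots,f^n$ be the dual basis of $F^\perp$. We write $X_a$ and $Z^a$ for the dual bases $s_i\wedge s_j$ and $f^i\wedge f^j$, $i<j$.

\subsection{Cartan connection}

Let $(\mc P\to M,\omega)$ be a Cartan geometry of type $(G,P)$. The subspace $\g_{-1}\subset\g/\p$ defines a distribution $H$. For $X\in\g$, write $D_X$ for differentiation along $\omega^{-1}(X)$. If $X$ is a $\g$-valued function, this is meant pointwise.

Put $C^r=\wedge^r(\g/\p)^*\otimes\g$. The curvature is a function $\kappa:\mc P\to C^2$. For all $X,Y,Z\in\g$ it satisfies the Bianchi identity
\begin{equation}\label{bianchi}
\sum_{\rm cyclic}\Big((D_X\kappa)(Y,Z)+[X,\kappa(Y,Z)]-\kappa([X,Y],Z)+\kappa(\kappa(X,Y),Z)\Big)=0 .
\end{equation}
The cyclic sum of the last term will be denoted by $\kappa\bullet\kappa$.

For a function $\varphi$ with values in a graded space, $\varphi^{(i)}$ is its part of homogeneity $i$. We write $\varphi=O(j)$ if $\varphi^{(i)}=0$ for all $i<j$. This property is preserved by every $D_X$.

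The connection is \emph{regular} if $\kappa=O(1)$, which says that $\kappa(\g_{-1},\g_{-1})\subset\g_{-1}+\p$. It is \emph{normal} if $\partial^*\kappa=0$, where $\partial^*$ is Kostant's codifferential. We fix its sign by
\[
\partial^*(Z_0\wedge Z_1\otimes A)=Z_1\otimes[Z_0,A]-Z_0\otimes[Z_1,A]+[Z_0,Z_1]\otimes A .
\]
Free $n$-distributions are equivalent to regular normal geometries of type $(G,P)$ \cite[Section 4.3]{CS}.

\begin{defi}[Ricci contraction]
For $\varphi\in C^2$ and $Y\in\g/\p$, let $\rho_\varphi(Y)=\sum_a\varphi(X_a,Y)\circ Z^a\in\operatorname{End}V$. Equivalently,
\begin{equation}\label{ricci}
\rho_\varphi(Y)v=\sum_{i=0}^n\varphi(s_i\wedge v,Y)f^i .
\end{equation}
\end{defi}

Any pair of dual bases of $S$ and $F^\perp$ may be used in (\ref{ricci}). The map $\varphi\mapsto\rho_\varphi$ is $P$-equivariant, and $\rho_\varphi(Y)$ kills $F$. If $^\top$ denotes the metric adjoint, then
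\begin{equation}\label{codiff}
(\partial^*\varphi)(s\wedge t)=\rho_\varphi(s\wedge t)^\top-\rho_\varphi(s\wedge t)-\varphi(s\wedge e,t\wedge e).
\end{equation}
Indeed, the first two terms in the definition of $\partial^*$ give $\sum_a[Z^a,\varphi(X_a,s\wedge t)]$. The third is computed from $[f\wedge e,f'\wedge e]=-f\wedge f'$ for $f,f'\in F$, since $\wedge^2F$ is central in $\p^\perp$.

\subsection{Harmonic curvature}

Let $\partial$ be the differential for the cohomology of $\g_-$ with values in $\g$, and let $\Box=\partial\partial^*+\partial^*\partial$. We use the following consequences of Kostant's theorem; see \cite[Sections 3.3 and 4.3]{CS} and \cite{Bry,DS}. The operator $\Box$ is a scalar on each $\g_0$-isotypic component of $C^2$, and its kernel in $C^2$ is irreducible.
\begin{itemize}
\item For $n\geq4$ the kernel lies in $\g_1\otimes\g_2\otimes\g_{-2}=F\otimes\wedge^2F\otimes\wedge^2F^*$ and consists of totally trace-free tensors.
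\item For $n=3$ it lies in $\g_1\otimes\g_2\otimes\g_0$ and has dimension $27$. In this case regular normal connections are torsion-free, so $\kappa\bullet\kappa=0$.
\end{itemize}
For a regular normal connection, $\tau=\kappa^{(1)}$ takes values in $\ker\Box$. We call it the \emph{harmonic torsion}. It is a section of $H^*\otimes(TM/H)^*\otimes TM/H$. It vanishes for $n=3$. For $n\geq4$ it is the fundamental invariant of $H$, and \cite{DS} computes it from the brackets of a frame.

Define the $P$-submodule
\[
\mathbb F=\{\varphi\in C^2:\ \rho_\varphi=0,\ \varphi(\g_{-1},\g_{-1})=0\}\subset\ker\partial^* .
\]
The next lemma is a finite order form of \v Cap's improved Bianchi identity \cite{Cap}, and is proved by his method.

\begin{lemm}\label{improved}
Let $\omega$ be regular and normal. If $\kappa\bullet\kappa=O(j+1)$, then $\kappa^{(i)}$ takes values in $\mathbb F$ for all $i\leq j$.
\end{lemm}

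\begin{proof}
We first check that $\ker\Box\subset\mathbb F$. An element $\varphi\in\ker\Box$ vanishes on $\wedge^2\g_{-1}$. For $n\geq4$, the expression (\ref{ricci}) is a trace of $\varphi$, so it is zero. For $n=3$, $\rho_\varphi$ has homogeneity three, so it lies in the sum of $F\otimes F\otimes F$ and two copies of $\wedge^2F\otimes F$. This sum has no irreducible summand of dimension $27$, and again $\rho_\varphi=0$. As $\Box$ is a scalar on isotypic components, it follows that $\Box\varphi\in\mathbb F$ implies $\varphi\in\mathbb F$.

On $\g_-$, identity (\ref{bianchi}) reads $\partial\kappa+\sum_aZ^a\wedge D_{X_a}\kappa+\kappa\bullet\kappa=0$. Apply $\partial^*$, and use normality and the standard identity $\partial^*(Z\wedge\varphi)=Z\cdot\varphi-Z\wedge\partial^*\varphi$. This gives
\[
\Box\kappa=-\sum_aZ^a\cdot D_{X_a}\kappa-\partial^*(\kappa\bullet\kappa).
\]
In homogeneity $i\leq j$ the last term vanishes, and the sum involves only the $\kappa^{(h)}$ with $h<i$. If these take values in $\mathbb F$, then so does $\Box\kappa^{(i)}$, and therefore so does $\kappa^{(i)}$. The lemma follows by induction on $i$.
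\end{proof}

\section{Parallel tractors}

In this section $\omega$ is the normal connection of a free $n$-distribution. A parallel section of the standard tractor bundle $\mc P\times_PV$ is an equivariant function $u:\mc P\to V$ with $D_Xu=-Xu$ for all $X\in\g$. It satisfies $\kappa(X,Y)u=0$. Put
\[
R_u=u\wedge e:\mc P\to\g .
\]
Modulo $\p$ this takes values in $\g_{-1}$ and defines a section of $H$, also written $R_u$. The section vanishes exactly where $u\in F^\perp$.

Let $U$ be a vector space of parallel tractors with $\dim U\leq n-1$. Let $M_0\subset M$ be the open set on which $u\mapsto R_u$ is injective. If $U$ is negative definite then $M_0=M$, because $F^\perp$ is positive semi-definite.

\begin{lemm}\label{dense}
The set $M_0$ is dense.
\end{lemm}

\begin{proof}
Otherwise $u\mapsto R_u$ has a kernel of constant positive rank over some open set. Locally there is then a nowhere zero function $w=\sum c_\mu u_\mu$ on $\mc P$ with values in $F^\perp$, where $u_\mu\in U$ and the $c_\mu$ are functions. Differentiation gives $Xw=\sum(D_Xc_\mu)u_\mu-D_Xw$. So at each point, the $2n$-dimensional space $\g w=w^\perp$ lies in the span of $F^\perp$ and the values of $U$. That span has dimension at most $(n+1)+(n-2)$, a contradiction.
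\end{proof}

\begin{theo}\label{torsion}
Suppose that $R_u\hook\tau=0$ for all $u\in U$. If $\dim U=n-1$, or if $\kappa\bullet\kappa=0$, then $R_u\hook\kappa=0$ for all $u\in U$.
\end{theo}

Here $U$ is allowed to be degenerate. Put $\beta_u=\kappa(R_u,\cdot):\mc P\to C^1$. Then $\beta_u^{(i-1)}=\kappa^{(i)}(R_u,\cdot)$, so the hypothesis on $\tau$ says that $\beta_u=O(1)$. The following proposition will raise this order one step at a time.

\begin{prop}\label{step}
Let $j\geq2$, and suppose that $\beta_u=O(j-1)$ for all $u\in U$.
\begin{enumerate}
\item We have $\kappa(u\wedge u',\cdot)=O(j-2)$ for all $u,u'\in U$.
\item If $\kappa^{(i)}$ takes values in $\mathbb F$ for all $i\leq j$, then $\beta_u=O(j)$ for all $u\in U$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $u$, and write $R=R_u$, $\beta=\beta_u$ and $B=\beta^{(j-1)}$. Define
\[
\lambda v=\ip ve u,\qquad \Lambda(s\wedge t)=\lambda s\wedge t+s\wedge\lambda t .
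\]
Since $\lambda$ kills $F$, the map $\Lambda$ preserves $\p$. Each of $R$, $\lambda$ and $\Lambda$ is $O(-1)$. From $D_XR=-Xu\wedge e$ we get
\[
[R,X]-D_XR=-u\wedge Xe=\Lambda X .
\]
Define $\psi:\mc P\to C^2$ by
\begin{equation}\label{psi}
\psi(X,Y)=(D_R\kappa)(X,Y)+[R,\kappa(X,Y)]-\kappa(\Lambda X,Y)-\kappa(X,\Lambda Y).
\end{equation}
Apply (\ref{bianchi}) to $R,X,Y$ and substitute $(D_X\kappa)(R,Y)=(D_X\beta)Y-\kappa(D_XR,Y)$. The result is
\begin{align*}
\psi(X,Y)={}&[X,\beta Y]-[Y,\beta X]-\beta([X,Y])+(D_X\beta)Y-(D_Y\beta)X\\
&+\beta(\kappa(X,Y))-\kappa(\beta X,Y)-\kappa(X,\beta Y).
\end{align*}
For $X,Y\in\g_-$ the first three terms form $\partial\beta$, and the others are $O(j)$. Hence
\begin{equation}\label{lowest}
\psi=\partial B+O(j).
\end{equation}

For the first claim, write $R'=R_{u'}$ and $\beta'=\beta_{u'}$. Since $Ru'=\lambda u'-\ip u{u'}e$, we have $D_RR'+\Lambda R'=u'\wedge u$. So (\ref{psi}) gives
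\[
\psi(R',Y)=(D_R\beta')Y+[R,\beta'Y]-\beta'(\Lambda Y)+\kappa(u\wedge u',Y).
\]
As elements of $C^1$, the left side and the first three terms on the right are $O(j-2)$. So is the remaining term.

For the second claim, take the Ricci contraction of (\ref{psi}):
\begin{align*}
\rho_\psi(Y)v={}&(D_R\rho_\kappa)(Y)v+R\rho_\kappa(Y)v-\rho_\kappa(Y)\lambda v-\rho_\kappa(\Lambda Y)v\\
&-\sum_i\kappa(s_i\wedge v,Y)Rf^i-\sum_i\kappa(\lambda s_i\wedge v,Y)f^i .
\end{align*}
We have $Rf^i=\ip e{f^i}u-\ip u{f^i}e$, and the values of $\kappa$ kill $u$. So the first sum equals $-\kappa(u\wedge v,Y)e$. The second sum equals $\kappa(u\wedge v,Y)e$, and the two cancel. By assumption $\rho_\kappa=O(j+1)$, so $\rho_\psi=O(j)$. Comparison with (\ref{lowest}) yields
\[
\rho_{\partial B}=0 .
\]
Moreover $B=\kappa^{(j)}(R,\cdot)$ with $\kappa^{(j)}\in\mathbb F$. Thus $B$ vanishes on $\g_{-1}$, and $\sum_iB(s_i\wedge v)f^i=0$ for all $v$.

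It remains to show that these equations force $B=0$. Take $y,z\in F^*$, and put $Y=y\wedge z$ and $A=B(Y)$. Let $v\in S=F^*\oplus\R e$. As $Y$ is central in $\g_-$,
\[
\rho_{\partial B}(Y)v=\sum_i[s_i\wedge v,A]f^i+\sum_iB(s_i\wedge v)Yf^i .
\]
Write $(\cdot)_S$ for the projection to $S$ along $F$, and $\tr_SA=\sum_i\ip{As_i}{f^i}$. Then
\[
\sum_i(As_i\wedge v)f^i=Av-(\tr_SA)v,\qquad \sum_i(s_i\wedge Av)f^i=(Av)_S-(n+1)Av .
\]
The equation $\rho_{\partial B}(Y)v=0$ therefore becomes
\begin{equation}\label{algebraic}
nAv-(Av)_S+(\tr_SA)v+B(z\wedge v)y+B(v\wedge y)z=0 .
\end{equation}
For $v=e$ the last two terms vanish. Since $Ae\in F^*\oplus F$, we obtain $\tr_SA=0$ and $Ae=0$.

Now let $v\in F^*$. Then $Av\in F^*\oplus F$. Let $c(y,z,v)$ be either one of the two components of $B(y\wedge z)v$. By (\ref{algebraic}),
\[
\nu\,c(y,z,v)+c(z,v,y)+c(v,y,z)=0,
\]
where $\nu=n-1$ for the $F^*$ component and $\nu=n$ for the $F$ component. Summing cyclically shows that the cyclic sum of $c$ is zero. Hence $(\nu-1)c=0$, and $c=0$ because $n\geq3$.

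So $A$ kills $S$, which means that $A\in\wedge^2F^*=\g_{-2}$. But $A\in\g_{j-3}$ and $j\geq2$. Thus $A=0$, and $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
We show by induction on $j\geq2$ that $\kappa\bullet\kappa=O(j)$ and that $\beta_u=O(j-1)$ for all $u\in U$. For $j=2$ this holds by regularity and the hypothesis. For the inductive step it suffices to prove that $\kappa\bullet\kappa=O(j+1)$, since Lemma \ref{improved} and Proposition \ref{step} then give $\beta_u=O(j)$. We may therefore assume that $\dim U=n-1$. By Lemma \ref{dense} we may work at a point of $\mc P$ over $M_0$.

At such a point, $e$ and the $F^*$ components of the elements of $U$ span a hyperplane $S_0\subset S$. Choose a non-zero $l\in F$ orthogonal to $S_0$, and $l^*\in F^*$ with $\ip l{l^*}=1$. If $r,r'$ are the $F^*$ components of $u,u'$, then $r\wedge r'$ agrees with $u\wedge u'$ modulo $\p$, $R_u$ and $R_{u'}$. The inductive hypothesis and the first part of Proposition \ref{step} give
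\[
\kappa(r\wedge e,\cdot)=O(j-1),\qquad \kappa(r\wedge r',\cdot)=O(j-2).
\]
So $\wedge^2S_0$ inserts trivially into $\varphi=\kappa^{(i)}$ whenever $i<j$.

By Lemma \ref{improved} such a $\varphi$ lies in $\mathbb F$. Computing (\ref{ricci}) with $l^*$ and a basis of $S_0$, we find
\[
0=\rho_\varphi(Y)v=\varphi(l^*\wedge v,Y)\,l\qquad\text{for all }v\in S_0 .
\]
As $\wedge^2S=\wedge^2S_0\oplus(l^*\wedge S_0)$, every value of $\varphi$ kills $l$. Such a value is orthogonal to $F^\perp\wedge l$, so it lies in $\wedge^2S_0$ modulo $\p$. Therefore $\kappa^{(h)}(\kappa^{(i)}(X,Y),Z)=0$ for all $h,i<j$. Every other term of $\kappa\bullet\kappa$ is $O(j+1)$.
\end{proof}

\section{Fefferman constructions}

\subsection{The inclusions}\label{inclusions}

Fix $1\leq k\leq n-1$ and an orthogonal decomposition $V=W\oplus U$ with $\dim U=n-k$. Call an isotropic $n$-plane $F$ \emph{generic} if $U\cap F^\perp=0$, or equivalently $W+F=V$. Generic planes exist, by Lemma \ref{dense} applied to the homogeneous model. We assume that our $F$ is generic.

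Then $L=W\cap F$ is an isotropic $k$-plane, and $W/L=S$. Since $W\cap F^\perp$ has dimension $k+1$, we may choose $e\in W$. Let $L^\circ$ be the orthogonal space of $L$ in $W$, and put
\[
E=L^\circ/L,\qquad \dim E=n-k+1\geq2 .
\]
Orthogonal projection to $W$ maps $F^\perp$ isomorphically onto $L^\circ$. The space $F/L\subset E\oplus U$ is the graph of an anti-isometry from $U$ onto $e^\perp\subset E$. In particular, if $U$ has signature $(a,b)$, then $E$ has signature $(b+1,a)$.

Generic planes thus correspond to pairs consisting of an isotropic $k$-plane $L\subset W$ and an anti-isometric embedding $U\to L^\circ/L$. Let $G'=SO(W)$, and let $P'\subset G'$ be the stabiliser of $L$. By Witt's theorem, $G'$ is transitive on the isotropic $k$-planes, and $SO(E)$ is simply transitive on the embeddings. So $G'$ is transitive on generic planes, and $Q=G'\cap P$ is the kernel of the surjection $P'\to SO(E)$. The Lie algebras satisfy
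\[
\q=L\wedge W,\qquad \p'=\q+\wedge^2L^\circ,\qquad \g'/\q=\wedge^2(W/L)=\g/\p .
\]

Let $(\mc P'\to N,\omega')$ be any Cartan geometry of type $(G',P')$. Its \emph{Fefferman space} is the principal $SO(E)$-bundle $M=\mc P'/Q$ over $N$. The form $\omega'$ extends uniquely to a Cartan connection $\omega$ of type $(G,P)$ on $\mc P=\mc P'\times_QP$ \cite[Section 4.5]{CS}. The two curvature functions agree along $\mc P'$, and we call both of them $\kappa$. For $k=1$ the model $G'/P'$ is that of conformal geometry, and for $k=2$ it is that of Lie contact geometry.

Take dual bases $(w_i)$ of $W/L$ and $(w^i)$ of $L^\circ$, and define $\rho'(Y)\in\operatorname{End}W$ by
\[
\rho'(Y)w=\sum_i\kappa(w_i\wedge w,Y)w^i .
\]

\begin{defi}[Admissibility]
The connection $\omega'$ is \emph{admissible} if, for all $x\in L^\circ$ and $s,t\in W$,
\begin{align}
\rho'(s\wedge t)\,x&=0,\label{A1}\\
\kappa(s\wedge x,t\wedge x)&=\ip xx\big(\rho'(s\wedge t)^\top-\rho'(s\wedge t)\big).\label{A2}
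\end{align}
\end{defi}

Both conditions depend only on the class of $x$ in $E$. Since $\wedge^2L^\circ$ inserts trivially into $\kappa$, condition (\ref{A1}) says that $\sum_\alpha\kappa(l^*_\alpha\wedge x,Y)l_\alpha=0$, for dual bases $(l_\alpha)$ of $L$ and $(l_\alpha^*)$ of $W/L^\circ$.

\begin{theo}\label{main}
Let $n\geq3$ and $1\leq k\leq n-1$.
\begin{enumerate}
\item The connection $\omega$ on the Fefferman space is normal if and only if $\omega'$ is admissible. In that case $\omega$ is also regular, so it is the normal connection of a free $n$-distribution. It has the same holonomy algebra as $\omega'$, and $U$ is a space of parallel tractors with
\begin{equation}\label{hook}
R_u\hook\kappa=0\qquad\text{for all }u\in U .
\end{equation}
\item Conversely, let a free $n$-distribution have a non-degenerate $(n-k)$-dimensional space $U$ of parallel tractors satisfying (\ref{hook}). On the dense open set $M_0$, its normal Cartan geometry is locally isomorphic to the Fefferman space of an admissible geometry of type $(G',P')$. If $U$ is negative definite, then $M_0=M$.
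\item For $n=3$, condition (\ref{hook}) always holds. For $k=1$ it is equivalent to $R_u\hook\tau=0$ for all $u\in U$. For each $n\geq4$ and each $k$, the second statement is false without (\ref{hook}).
\end{enumerate}
\end{theo}

The three statements are proved in the next three subsections.

\subsection{Normality}

Work at a point of $\mc P'$, and use the basis $(w_i)$ of $S$ in (\ref{ricci}). The dual basis of $F^\perp$ projects to $(w^i)$, and the values of $\kappa$ kill $U$. So $\rho_\kappa(Y)$ has image in $W$, and its restriction to $W$ is $\rho'(Y)$. In particular $\rho_\kappa(Y)^\top$ kills $U$.

Let $x+u\in F$, with $x\in W$ and $u\in U$. Here $u$ ranges over $U$, and $x$ over $L^\circ\cap e^\perp$. Since $\rho_\kappa(Y)$ kills $F$, formula (\ref{codiff}) gives
\[
(\partial^*\kappa)(Y)u=-\rho_\kappa(Y)u=\rho'(Y)x .
\]
If this always vanishes, then $\rho_\kappa=\rho'\oplus0$. By (\ref{codiff}) again, $\partial^*\kappa$ vanishes at our point if and only if (\ref{A1}) holds for $x\perp e$ and (\ref{A2}) holds for $x=e$.

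The function $\kappa$ is $P'$-equivariant, and $P'$ is transitive on the vectors $\hat e\in E$ with $\ip{\hat e}{\hat e}=1$. So $\partial^*\kappa$ vanishes along the whole $P'$-orbit of our point if and only if the same two conditions hold with every such $\hat e$ in place of $e$. The hyperplanes $\hat e^\perp$ span $E$, as $\dim E\geq2$, so the first condition becomes (\ref{A1}). Both sides of (\ref{A2}) are quadratic in $x$, so they agree for all $\hat e$ exactly when they agree for all $x$. Finally, $\partial^*\kappa$ is $P$-equivariant, so it vanishes on $\mc P$ once it vanishes on $\mc P'$. Thus normality of $\omega$ is equivalent to admissibility of $\omega'$.

Suppose that these hold. By (\ref{A1}), $\rho'(Y)$ lies in $W\otimes L$, so $\rho'(Y)^\top-\rho'(Y)\in L\wedge W\subset\p$. Then (\ref{A2}) with $x=e$ gives $\kappa(\g_{-1},\g_{-1})\subset\p$, and $\omega$ is regular.

The tractor connection of $\omega$ is the direct sum of the pull-back of that of $\omega'$ and the trivial connection on $M\times U$. Paths in $N$ lift to $M$, so the holonomy algebras agree by the Ambrose--Singer theorem. With $x+u\in F$ as above, $R_u\equiv-x\wedge e$ modulo $\p$, and $x\wedge e\in\p'$. This gives (\ref{hook}) and proves the first statement.

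\begin{rem}
Let $(x_j)$ be an orthonormal basis of $E$, with $\epsilon_j=\ip{x_j}{x_j}$. The calculation that gave (\ref{codiff}) shows that the codifferential of the base sends $\kappa$ to
\[
s\wedge t\ \longmapsto\ \rho'(s\wedge t)^\top-\rho'(s\wedge t)-\sum_j\epsilon_j\,\kappa(s\wedge x_j,t\wedge x_j).
\]
For admissible $\omega'$ this is $-(n-k)\,\kappa(s\wedge e,t\wedge e)$. So an admissible $\omega'$ is normal exactly when $\kappa(H,H)=0$. Likewise, a normal $\omega'$ is admissible exactly when it satisfies (\ref{A1}) and $\kappa(s\wedge x,t\wedge x)=0$ for all $x\in L^\circ$ and $s,t\in W$.
\end{rem}

\subsection{The converse}

Identify the given space of parallel tractors isometrically with a subspace $U\subset V$ for which $F$ is generic. Define
\[
\mc Q=\{\xi\in\mc P:\ u(\xi)=u\text{ for all }u\in U\}.
\]
Let $\xi\in\mc P$ lie over $M_0$. Witt's theorem gives $g\in G$ with $u(\xi)=gu$ for all $u\in U$. The plane $g^{-1}F$ is generic, so it equals $g'F$ for some $g'\in G'$. Then $gg'\in P$ and $\xi gg'\in\mc Q$. It follows that $\mc Q$ is a principal $Q$-bundle over $M_0$.

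Since $du+\omega u=0$, the restriction of $\omega$ to $\mc Q$ takes values in $\g'$. By dimension it is a Cartan connection of type $(G',Q)$. This is an instance of the reduction to a curved orbit in \cite{CGH}.

Consider the elements $A\in\g'$ for which $\kappa(A,\cdot)$ vanishes identically on $\mc Q$. If $A$ and $A'$ are two of them and $Y\in\g'$, then (\ref{bianchi}) reduces on $\mc Q$ to $\kappa([A,A'],Y)=0$. So these elements form a subalgebra. It contains $\q$, and by (\ref{hook}) it contains $x\wedge e$ for all $x\in L^\circ\cap e^\perp$. For two such vectors $[x\wedge e,y\wedge e]=-x\wedge y$. Hence the subalgebra contains $\p'$.

We now apply \v Cap's theorem on correspondence spaces (\cite{Cap}, \cite[Theorem 1.5.14]{CS}). It states that if $\p'$ inserts trivially into the curvature of a geometry of type $(G',Q)$, then $\p'/\q$ defines a foliation, and the geometry is locally isomorphic to $(\mc P'\to\mc P'/Q,\omega')$ for a geometry $(\mc P',\omega')$ of type $(G',P')$ on a local leaf space.

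Shrink the leaf space so that every fibre of its Fefferman space meets the open set identified with part of $M_0$. The induced connection is normal on that open set. Over each point of the leaf space, the two conditions of the previous subsection therefore hold for a non-empty open set of vectors $\hat e$. The corresponding hyperplanes still span $E$, and the multiples of these $\hat e$ still fill an open cone. So $\omega'$ is admissible. Together with Lemma \ref{dense}, this proves the second statement.

\subsection{The curvature condition}

For $n=3$ we have $\tau=0$ and $\kappa\bullet\kappa=0$, so (\ref{hook}) follows from Theorem \ref{torsion}. That theorem also gives the claim for $k=1$. The next proposition completes the proof of Theorem \ref{main}. The distribution used in it is Armstrong's example from \cite[Section 4]{Arm1}.

\begin{prop}
For each $n\geq4$ there is a free $n$-distribution with a space of parallel tractors of signature $(n-1,n-2)$, for which no non-null local parallel tractor satisfies $R_u\hook\kappa=0$ on an open set.
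\end{prop}

\begin{proof}
The simply connected group with Lie algebra $\g_-$ has Maurer--Cartan form
\[
\omega_0=\sum_{i\geq1}\theta^i\,s_i\wedge e+\sum_{1\leq i<j}\theta^{ij}\,s_i\wedge s_j,\qquad d\theta^i=0,\quad d\theta^{ij}=\theta^i\wedge\theta^j .
\]
The form $\theta^1\wedge\theta^{12}$ is closed, and is pulled back from the Heisenberg group with coframe $\theta^1,\theta^2,\theta^{12}$. So it equals $d\alpha$ for some $\alpha$ in the span of these three forms.

The coframe $\omega_0+\alpha\otimes s_3\wedge s_4$ is a gauge for a Cartan connection of type $(G,P)$. Since $s_3\wedge s_4$ is central in $\g_-$, the curvature is $\theta^1\wedge\theta^{12}\otimes s_3\wedge s_4$. It has homogeneity one and lies in $\mathbb F$, so the connection is regular and normal. The holonomy algebra is spanned by $s_3\wedge s_4$. Its kernel $\{s_3,s_4\}^\perp$ contains a subspace of signature $(n-1,n-2)$.

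Suppose that $u$ is parallel and $R_u\hook\kappa=0$ on an open set. In this gauge, that means $\ip u{f^1}=0$. Repeated differentiation shows that $u$ is orthogonal to the $\g_-$-module generated by $f^1$. This module contains $F^*\oplus\R e$. So $u$ takes values in $F^*$ and is null.
\end{proof}

This distribution has non-degenerate spaces of parallel tractors of each dimension from $1$ to $n-1$. By the first statement of Theorem \ref{main}, no open part of it is a normal Fefferman space of any of the types above.

\section{Conformal structures}

\subsection{The Fermi--Walker distribution}

Let $(N,g)$ be an oriented pseudo-Riemannian $n$-manifold of signature $(p,q)$, with $p\geq1$. Let $M$ be the bundle of oriented orthonormal frames $(e_1,\dots,e_n)$, ordered so that $g(e_n,e_n)=1$. Consider curves of frames over curves $c$ in $N$ such that
\[
\dot c,\quad\frac{\nabla e_1}{dt},\quad\dots,\quad\frac{\nabla e_{n-1}}{dt}\qquad\text{are all multiples of }e_n .
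\]
Their velocities form a rank $n$ distribution $H$ on $M$. Where $\dot c\neq0$ the condition describes Fermi--Walker transport along $c$, so we call $H$ the \emph{Fermi--Walker distribution}. We identify the frame bundles of conformally related metrics by rescaling.

\begin{theo}\label{conformal}
The Fermi--Walker distribution is free and depends only on the conformal class of $g$. Its normal tractor connection is the direct sum of the pull-back of the normal conformal tractor connection and a trivial connection of rank $n-1$. In particular, its holonomy algebra is the conformal holonomy algebra, and it is flat if and only if $g$ is conformally flat.

Conversely, let a free $n$-distribution have a space $U$ of parallel tractors of signature $(q,p-1)$, where $p+q=n$, so that its holonomy lies in $SO(p+1,q+1)$. Then the following are equivalent:
\begin{enumerate}
\item on $M_0$ it is locally a Fermi--Walker distribution, with $U$ as the trivial summand;
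\item $R_u\hook\tau=0$ for all $u\in U$.
\end{enumerate}
If $q=0$, then $M_0=M$.
\end{theo}

\begin{lemm}\label{kone}
For $k=1$, a connection $\omega'$ is admissible if and only if it is a normal conformal Cartan connection.
\end{lemm}

\begin{proof}
Let $l$ span $L$. Condition (\ref{A1}) says that all values of $\kappa$ kill $l$. The left side of (\ref{A2}) is zero, because $W\wedge x$ is at most one-dimensional modulo $\p'$. So (\ref{A2}) says that $\rho'^\top-\rho'=0$. The nilradical of $\p'$ is abelian, so this is conformal normality. Finally, the curvature of a normal conformal connection consists of the Weyl and Cotton tensors, and it kills $l$ \cite[Section 1.6]{CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conformal}]
Take $W=\R^{p+1,q+1}$, so that $E=\R^{p,q}$, and let $e$ be the last basis vector of $E$. Let $\omega'$ be the normal conformal connection, with its structure group extended to $P'$. The Fefferman space $\mc P'/Q$ consists of the oriented conformal frames up to scale, so it is $M$.

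The metric $g$ gives a section of $\mc P'\to M$. Along it, $\omega'$ is the sum of the soldering form $\theta$, the Levi-Civita form $\gamma$, and a Schouten term with values in $\q$. Under the decomposition $\g'/\q\cong E\oplus\wedge^2E$, the subspace $S\wedge e$ corresponds to $\R e\oplus(E\wedge e)$. So the distribution of the Fefferman space is defined by $\theta\in\R e$ and $\gamma\in E\wedge e$. These are the Fermi--Walker conditions. All the claims now follow from Lemma \ref{kone} and Theorem \ref{main}.
\end{proof}

\subsection{Holonomy}

By Theorem \ref{conformal}, every conformal holonomy algebra in dimension $n$ is the holonomy algebra of a free $n$-distribution. The conformal holonomy of a positive Einstein metric is the holonomy of its cone \cite{Arm3}. In this way one obtains, for example, the compact algebras $\g_2$ for $n=6$ and $\mf{spin}(7)$ for $n=7$.

Conformal structures also supply examples for all the other values of $k$.

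\begin{prop}\label{examples}
For every decomposition $V=W\oplus U$ as in Section \ref{inclusions}, there is a normal admissible geometry of type $(G',P')$ with holonomy algebra $\mf{so}(W)$. Hence $\mf{so}(W)$ is the holonomy algebra of a free $n$-distribution.
\end{prop}

\begin{proof}
Enlarge $U$ to a non-degenerate space of dimension $n-1$, and write its signature as $(q,p-1)$. Take a metric of signature $(p,q)$ on $\R^n$ that is flat outside a ball but is not conformally flat. Its Fermi--Walker distribution has $U$ among its parallel tractors, with (\ref{hook}) and $M_0=M$. It also satisfies $\kappa(H,H)=0$, because each fibre of $H$ projects to a line in the base.

Apply the second part of Theorem \ref{main} to $U$, near a boundary point of the support of $\kappa$. We obtain a connected admissible geometry $N_0$ that is not flat, but is flat on some open set. It is normal by the remark in Section 4.2.

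Identify a small flat ball in $N_0$ with a neighbourhood of the origin $o\in G'/P'$. Transport a non-zero curvature endomorphism to $o$ along an embedded arc. This gives a non-zero $A\in\g'$. As $\dim W\geq5$, the algebra $\g'$ is simple. So the elements $\operatorname{Ad}(h)A$ span $\g'$ when $h$ runs over any non-empty open subset of $G'$. We can therefore choose $h_1,\dots,h_m$ in the identity component so that the $\operatorname{Ad}(h_i)A$ span $\g'$ and the points $h_io$ are distinct.

Choose a small closed disc $\Delta$ of codimension one in the flat ball, centred at $o$. We require that it be transverse to the arc and meet it only at $o$, and that the discs $h_i\Delta$ be disjoint. Cut the component of $o$ in $G'/P'$ along each $h_i\Delta$, cut $m$ copies of $N_0$ along $\Delta$, and discard the rims of all the discs. Use $h_i$ to glue the two sides of the $i$-th copy of $\Delta$ crosswise to the two sides of $h_i\Delta$.

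The result is a connected manifold with a Cartan geometry that is locally isomorphic to $N_0$ or to the flat model. It is therefore normal and admissible. By the Ambrose--Singer theorem, its holonomy algebra contains every $\operatorname{Ad}(h_i)A$.
\end{proof}

\begin{rem}
These examples are smooth but not analytic. The proposition makes no claim about the holonomy of arbitrarily small open sets.
\end{rem}

\section{CR and Lagrangian contact structures}

\subsection{One parallel tractor}

We now take $k=n-1$, so that $G'$ is $SO(n+1,n-1)$ or $SO(n,n)$.

\begin{theo}\label{CR}
Let a free $n$-distribution have a non-null parallel tractor $u$ with $R_u\hook\kappa=0$. Where $R_u\neq0$, it is locally the Fefferman space of an admissible geometry on a space $N$ of flow lines of $R_u$. This space carries a distribution $K$ of rank $2(n-1)$ and corank $\binom{n-1}{2}$, with $K+[K,K]=TN$.
\begin{enumerate}
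\item If $\ip uu<0$, then $R_u$ has no zeros, and $K$ carries an integrable CR structure.
\item If $\ip uu>0$, then $R_u\neq0$ on a dense open set, and $K$ is the direct sum of two integrable distributions of rank $n-1$.
\end{enumerate}
Non-flat examples of both kinds exist for every $n\geq3$.
\end{theo}

\begin{proof}
Theorem \ref{main} provides $N$ and the claims on the zeros of $R_u$. Proposition \ref{examples} provides the examples. Let $K$ correspond to the $P'$-module
\[
(W\wedge L^\circ)/\p'=(W/L^\circ)\otimes E .
\]
It has rank $2(n-1)$, and $TN/K$ corresponds to $\wedge^2(W/L^\circ)$. The preimage of $K$ in $TM$ contains $H$, so $K+[K,K]=TN$.

The plane $E$ is definite in the first case and split in the second. In the first case we complexify. The two null lines of $E$ are preserved by $P'$, and they split $K$ into two summands of rank $n-1$. These summands are complex conjugate in the first case and real in the second.

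Let $x\in L^\circ$ represent one of the null lines. The corresponding summand is $\mf b/\p'$, where $\mf b=W\wedge x+\p'$. The space $\mf b$ is a subalgebra, being the stabiliser of the maximal isotropic subspace of $W$ spanned by $L$ and $x$. By (\ref{A2}), $\kappa(\mf b,\mf b)=0$. So $\omega'^{-1}(\mf b)$ is involutive, and so is its projection to $N$.
\end{proof}

\begin{rem}
For $n=3$ the hypothesis on $\kappa$ is automatic and $K$ is a contact distribution. The connection $\omega'$ is then torsion-free, and it is normal by Lemma \ref{improved} and the remark in Section 4.2. These are the CR and Lagrangian contact structures of \cite{Arm1}.

For $n\geq5$, regular normal geometries of type $(G',P')$ are flat, as noted in \cite{Arm1}. The examples of Proposition \ref{examples} are therefore not regular, although their Fefferman spaces are. For $n\geq4$ the data on the base is the admissible connection; we do not claim that the CR structure alone determines it.
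\end{rem}

\subsection{Contact structures of any dimension}

Let $m\geq1$ and $n=2m+2$. For $a+b=m$ there are inclusions
\begin{align*}
SU(a+1,b+1)&\subset SO(2a+2,2b+2)\subset SO(n+1,n),\\
SL(m+2,\R)&\subset SO(m+2,m+2)\subset SO(n+1,n).
\end{align*}
In each line the first inclusion defines the usual Fefferman construction to a conformal $n$-manifold, and the second is our case $k=1$. We work locally, so that the Cartan connections of the base can be taken to have the groups on the left.

\begin{cor}
Let $N$ be a $(2m+1)$-manifold with a non-degenerate partially integrable almost CR structure of signature $(a,b)$, or with a Lagrangian contact structure. Apply the composite Fefferman construction to its normal Cartan connection. The result is the normal connection of a free $(2m+2)$-distribution if and only if the structure on $N$ is integrable.

Conversely, let a free $(2m+2)$-distribution have holonomy in $SU(a+1,b+1)$, and suppose that $R_u\hook\tau=0$ for the tractors $u$ fixed by this group. Then on a dense open set it arises locally in this way from an integrable CR structure of signature $(a,b)$.
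\end{cor}

\begin{proof}
The intermediate connection of conformal type is normal if and only if the structure on $N$ is integrable. This is proved in \cite{CG1} for CR structures and in \cite[Proposition 3.7]{HSSTZ} for Lagrangian contact structures. Lemma \ref{kone} and Theorem \ref{main} now give the first claim.

For the converse, Theorem \ref{conformal} produces a local conformal structure with holonomy in $SU(a+1,b+1)$. By \cite{CG2}, such a structure is locally the Fefferman space of an integrable CR structure of signature $(a,b)$.
\end{proof}

\begin{rem}
For $n\geq4$ and $k\geq2$, we do not know whether (\ref{hook}) always follows from $R_u\hook\tau=0$. By Theorem \ref{torsion}, it does when $\kappa\bullet\kappa=0$.
\end{rem}

\begin{thebibliography}{HSSTZ17}

\bibitem[Arm07a]{Arm1} S.~Armstrong, \emph{Free $n$-distributions: holonomy, sub-Riemannian structures, Fefferman constructions and dual distributions}, arXiv:0706.4441.

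\bibitem[Arm07b]{Arm2} S.~Armstrong, \emph{Free $3$-distributions: holonomy, Fefferman constructions and dual distributions}, arXiv:0708.3027.

\bibitem[Arm07c]{Arm3} S.~Armstrong, \emph{Definite signature conformal holonomy: a complete classification}, J. Geom. Phys. 57 (2007).

\bibitem[Bry06]{Bry} R.~L.~Bryant, \emph{Conformal geometry and $3$-plane fields on $6$-manifolds}, RIMS K\^oky\^uroku 1502 (2006).

\bibitem[\v Cap05]{Cap} A.~\v Cap, \emph{Correspondence spaces and twistor spaces for parabolic geometries}, J. Reine Angew. Math. 582 (2005).

\bibitem[\v CG08]{CG1} A.~\v Cap and A.~R.~Gover, \emph{CR-tractors and the Fefferman space}, Indiana Univ. Math. J. 57 (2008); arXiv:math/0611938.

\bibitem[\v CG10]{CG2} A.~\v Cap and A.~R.~Gover, \emph{A holonomy characterisation of Fefferman spaces}, Ann. Global Anal. Geom. 38 (2010); arXiv:math/0611939.

\bibitem[\v CGH14]{CGH} A.~\v Cap, A.~R.~Gover and M.~Hammerl, \emph{Holonomy reductions of Cartan geometries and curved orbit decompositions}, Duke Math. J. 163 (2014).

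\bibitem[\v CS09]{CS} A.~\v Cap and J.~Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem[DS10]{DS} B.~Doubrov and J.~Slov\'ak, \emph{Inclusions between parabolic geometries}, Pure Appl. Math. Q. 6 (2010); arXiv:0807.3360.

\bibitem[Gra87]{Gra} C.~R.~Graham, \emph{On Sparling's characterization of Fefferman metrics}, Amer. J. Math. 109 (1987).

\bibitem[Guo25]{Guo} Z.~Guo, \emph{Two Fefferman-type constructions involving almost Grassmann structures and path geometries}, arXiv:2509.04878.

\bibitem[HS11]{HS} M.~Hammerl and K.~Sagerschnig, \emph{The twistor spinors of generic $2$- and $3$-distributions}, Ann. Global Anal. Geom. 39 (2011); arXiv:1004.3632.

\bibitem[HSSTZ17]{HSSTZ} M.~Hammerl, K.~Sagerschnig, J.~\v Silhan, A.~Taghavi-Chabert and V.~\v Z\'adn\'ik, \emph{A projective-to-conformal Fefferman-type construction}, SIGMA 13 (2017), 081; arXiv:1510.03337.

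\bibitem[LeB84]{LeB} C.~LeBrun, \emph{Twistor CR manifolds and three-dimensional conformal geometry}, Trans. Amer. Math. Soc. 284 (1984).

\bibitem[Mar25]{Mar} T.~Marugame, \emph{The Fefferman metric for twistor CR manifolds and conformal geodesics in dimension three}, SIGMA 21 (2025), 090; arXiv:2411.18961.

\end{thebibliography}

\end{document}
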